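\documentclass[aps,pra,nofootinbib,onecolumn]{revtex4}
\usepackage{amssymb,amsmath}
\def\>{\rangle}\def\<{\langle}

\begin{document}

\title{The Pauli objection for clocks with a ground state}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Leon and Maccone showed that the Page-Wootters framework escapes Pauli's objection to a time operator, at the price of a clock with no ground state. Here both the clock and the system have energy bounded from below, and we determine how much of the objection returns. A self-adjoint time operator and the exact Schr\"odinger equation survive. However, any estimate of the clock reading obtained from the system must sometimes be wrong by more than a given tolerance $\tau$. We find the smallest probability of this error over all Hamiltonians, states and measurements, up to a power of $\tau$, for any mean energies of clock and system. For a clock of mean energy $E$ and an unrestricted system it is $\exp[-\pi E\tau+\pi\zeta(E\tau)^{1/3}+O(\ln E\tau)]$, where $\hbar=1$ and $-\zeta$ is the first zero of the Airy function. It is never below $\frac14e^{-\pi E\tau}$. This last bound follows from a tight inequality between mean energy and relative entropy that holds for every measurement.
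\end{abstract}

\maketitle

The conflict between a ground state and a sharp notion of time has been approached from several sides. Among them are: (1)~impossibility theorems for time operators, monotonic clocks and sharp changes \cite{pauli,hr,uw,halvorson}, and for exponential decay \cite{khalfin,fl}; (2)~unsharp time observables \cite{holevo}, whose variance is limited by the mean energy \cite{bf}; (3)~speed limits, which compare a state or an observable at two instants \cite{ml,ness,nasr}; (4)~finite clocks that imitate ideal ones with exponentially small errors \cite{wso}; (5)~optimal confidence intervals for a Hamiltonian of given bandwidth \cite{ih,meyer}; (6)~time defined through internal records \cite{stoica}; (7)~time defined through correlations with a clock \cite{paw,ak,glm,lm,hsl,hsc}.

We work in the last setting, that of Page, Wootters, Aharonov and Kaufherr (PWAK). Pauli objected that an operator conjugate to time must have the whole real line as its spectrum. Leon and Maccone \cite{lm} showed that in the PWAK framework this does not restrict the system, because the time operator is conjugate only to the clock Hamiltonian. That Hamiltonian, however, has no ground state. They acknowledge that this is unphysical, and defend it with an order-of-magnitude estimate based on the energy spread. H\"ohn, Smith and Lock \cite{hsl} later recovered the exact conditional dynamics with semibounded clocks and unsharp time observables. Hausmann, Schmidhuber and Castro-Ruiz \cite{hsc} found that events triggered by such clocks are spread in time.

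Here we ask how well the system and the clock can agree on the time when both have a ground state. The theorems in (1) exclude perfect agreement. The sharp results in (2) and (3) do not determine the probability of a disagreement. The closest result we know is that of Imai and Hayashi \cite{ih}, based on prolate spheroidal functions \cite{sp,fuchs,slepian}. It settles the case in which clock and system have equal mean energies. For unequal energies it gives upper and lower bounds with different exponents, and the lower bound becomes void when the system is much more energetic than the clock. We obtain the exact exponent for all energies, together with the next term.

The mechanism is the following. Positivity of the clock energy makes conditional amplitudes bounded and analytic in a half plane. Suppressing such an amplitude outside a time window forces its phase to rotate inside the window, and the rate of rotation is an energy. The cheapest suppression solves a problem in potential theory, which gives the exponent. Confining the amplitude near the center of the window, where the rotation is slowest, gives the correction.

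Sec.~\ref{s:paw} sets up the model. Sec.~\ref{s:pauli} states the results and proves the non-asymptotic ones. Sec.~\ref{s:reg} proves the asymptotic law, and Sec.~\ref{s:cloc} draws the consequences for the energy of clocks.

\section{The PWAK mechanism with a ground state\label{s:paw}}

We set $\hbar=1$. As in \cite{lm}, the clock has Hilbert space $L^2(\mathbb R)$, time operator $\hat T$ (multiplication by $t$) and momentum $\hat\Omega=-i\partial_t$. We say that a function has \emph{band} $I$ if it is a superposition of waves $e^{i\omega t}$ with $\omega\in I$. The system has a separable Hilbert space and an arbitrary Hamiltonian $H\ge0$.

Fix a total energy $W>0$. In place of the clock Hamiltonian $\hat\Omega$ of \cite{lm}, take $H_C=f(\hat\Omega)$, with $f(\omega)=\omega$ on $[0,2W]$ and $f(\omega)=2W$ elsewhere. This operator is positive and bounded. The constraint is
\begin{equation}
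(H_C+H-W)|\Psi\>\>=0 .\label{wdw}
\end{equation}
Let $(\omega,e)$ belong to the joint spectrum of $\hat\Omega$ and $H$. If $|f(\omega)+e-W|<W$, then $f(\omega)<2W$, so $f(\omega)=\omega\ge0$. Near zero, the constraint operator therefore coincides with $\hat\Omega+H-W$ restricted to $\hat\Omega\ge0$. Its solutions are
\begin{equation}
|\Psi\>\>=\int dt\,e^{iWt}|t\>|\psi(t)\>,\qquad |\psi(t)\>=e^{-iHt}|\psi\>,\label{solu}
\end{equation}
where $|\psi\>$ is any unit vector in the spectral subspace $H\le W$. These improper states are regularized by an envelope $n^{-1/2}\chi(t/n)$, with $\chi$ normalized and of band $[0,1]$. The resulting unit vectors violate \eqref{wdw} by at most $1/n$ in norm, for $n\ge1/W$.

Thus $\hat T$ is still self-adjoint with spectrum $\mathbb R$, it commutes with $H$, and conditioning on it gives the Schr\"odinger equation exactly. The only restriction is $H\le W$, which energy balance imposes on any positive-energy clock. This model is a Naimark extension of the covariant clocks of \cite{holevo,hsl}, and we claim no novelty for it. Below we use only the conditional states in \eqref{solu}, so the results apply to those clocks as well.

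The mean energies of system and clock are
\begin{equation}
E_S=\<\psi|H|\psi\>,\qquad E_C=W-E_S,
\end{equation}
and we write $E=\min(E_C,E_S)$. Mixed states are included by purifying them with an ancilla of zero Hamiltonian.

\section{What remains of the Pauli objection\label{s:pauli}}

Let $M$ be a positive operator-valued measure (POVM) on the system, with real outcomes $x$. Its statistics, given that the clock shows $t$, are $p_t(\cdot)=\<\psi(t)|M(\cdot)|\psi(t)\>$. If $x$ is meant as an estimate of $t$, the error probability at tolerance $\tau$ is
\begin{equation}
\epsilon=\sup_t\,p_t(\{x:|x-t|>\tau\}).
\end{equation}
The objection now takes this form:
\begin{enumerate}
\item Since $H_C\ge0$, the vector $e^{iWt}|\psi(t)\>$ contains no negative frequencies.
\item Hence an outcome set that has probability zero during an interval of $t$ has probability zero for all $t$ \cite{hr}.
\item If $\epsilon=0$, every bounded set of outcomes has probability zero for large $t$, and so for all $t$. This contradicts normalization.
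\end{enumerate}
Unlike the argument refuted in \cite{lm}, this one is correct. The two theorems below measure its strength. We denote by $D(p\|q)=\int dp\,\ln(dp/dq)$ the relative entropy.

\medskip\noindent\textbf{Theorem 1.} \emph{For every state \eqref{solu}, every POVM and every $t_0$,}
\begin{equation}
\int_{-\infty}^{+\infty}dt\,\frac{D(p_{t_0}\|p_t)}{(t-t_0)^2}\le2\pi E .\label{kl}
\end{equation}
\emph{For any $E_C\neq E_S$ a qubit attains equality. Moreover, for every $\tau>0$,}
\begin{equation}
\epsilon\ge\tfrac14\,e^{-\pi E\tau}.\label{floor}
\end{equation}

Let $\epsilon_*$ be the infimum of $\epsilon$ over all $W$, $H$, $|\psi\>$ and $M$ with mean energies at most $E_C$ and $E_S$. Requiring these energies exactly gives the same infimum, since one can add a constant to $H$ and raise $W$. We write $E_S=\infty$ when no bound is imposed on the system energy. Let $-\zeta=-2.338\ldots$ be the first zero of the Airy function Ai.

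\medskip\noindent\textbf{Theorem 2.} \emph{Fix $E_C,E_S>0$ and put $W=E_C+E_S$, $k=2\sqrt{E_CE_S}/W$, $k'=|E_C-E_S|/W$. Let $\mathsf K,\mathsf E$ be the complete elliptic integrals of the first and second kind with modulus $k$. As $\tau\to\infty$,}
\begin{equation}
\ln\frac1{\epsilon_*}=(\mathsf E-k'^2\mathsf K)\,W\tau-\zeta\,\mathsf K\,(2k^2k'^2W\tau)^{1/3}+O(\ln\tau).\label{main}
\end{equation}
\emph{For $k'=0$ the right side means $W\tau+O(\ln\tau)$. For $E_S=\infty$,}
\begin{equation}
\ln\frac1{\epsilon_*}=\pi E_C\tau-\pi\zeta\,(E_C\tau)^{1/3}+O(\ln\tau).\label{maininf}
\end{equation}

In particular, the constant $\pi$ in \eqref{floor} is optimal. We prove Theorem 1 here and Theorem 2 in the next section.

\medskip\noindent\emph{Proof of \eqref{kl}.} We start from the logarithmic integral that underlies the decay theorems of \cite{khalfin,fl}. The additional step is to sum it over the outcomes and take a boundary limit, in which the mean energy appears.

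Take $t_0=0$, and suppose first that there are finitely many outcomes $j$. The function $v(z)=e^{iz(W-H)}|\psi\>$ is entire, with norm at most one for $\mathrm{Im}\,z\ge0$. Put $P_j(z)=\|M_j^{1/2}v(z)\|^2$, so that $P_j(t)=p_t(j)$ for real $t$. The function $\ln P_j$ is subharmonic and nonpositive in the upper half plane, so it lies below its Poisson integral:
\begin{equation}
\ln P_j(iy)\le\frac y\pi\int dt\,\frac{\ln P_j(t)}{t^2+y^2}.\label{poisson}
\end{equation}
Multiplying by $P_j(0)$ and summing over the $j$ with $P_j(0)>0$ gives
\begin{equation}
\frac1\pi\int dt\,\frac{D(p_0\|p_t)}{t^2+y^2}\le\frac1y\sum_jP_j(0)\ln\frac{P_j(0)}{P_j(iy)} .
\end{equation}
As $y\to0$, the right side tends to $-\sum_j\partial_yP_j(iy)|_{y=0}$. The omitted outcomes can be restored in this sum, because for them $P_j(iy)=O(y^2)$. The limit is then $-\partial_y\|v(iy)\|^2|_{y=0}=2E_C$. Monotone convergence on the left gives \eqref{kl} with $E_C$. The choice $v(z)=e^{izH}|\psi\>$ gives it with $E_S$.

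For a general POVM, $D$ is the increasing limit of its values on a refining sequence of finite partitions that generates the Borel sets \cite{gray}. Monotone convergence applies again.

For equality with $E_C<E_S$, take $H=\mathrm{diag}(0,W)$, $|\psi\>=(\sqrt{E_C},\sqrt{E_S})/\sqrt W$, and measure $\sigma_x$. The amplitudes $(\sqrt{E_C}\,e^{iWz}\pm\sqrt{E_S})/\sqrt{2W}$ are bounded away from zero in the upper half plane. Hence $\ln P_\pm$ is bounded and harmonic, and \eqref{poisson} is an equality. The case $E_S<E_C$ is symmetric. \hfill$\square$

\medskip\noindent\emph{Proof of \eqref{floor}.} Use units with $\tau=1$ and let $\mathcal A_t=\{x:|x-t|>1\}$. Coarse-graining to $\mathcal A_t$ and its complement gives
\[
D(p_0\|p_t)\ge p_0(\mathcal A_t)\ln(1/\epsilon)-\ln2 .
\]
We integrate this against $dt/t^2$ over $|t|>2/3$, a region of total weight $3$. An outcome with $|x|\le1$ belongs to $\mathcal A_t$ for a set of $t$ of weight
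\[
\frac1{1+|x|}+\frac1{\max(1-|x|,\,2/3)}\ge2 .
\]
Indeed, the left side equals $2/(1-x^2)$ for $|x|\le1/3$, and is at least $\frac12+\frac32$ otherwise. These outcomes have $p_0$-probability at least $1-\epsilon$, so \eqref{kl} yields
\[
(1-\epsilon)\ln(1/\epsilon)\le\pi E+\tfrac32\ln2 .
\]
If $\epsilon\le1/4$, then $\epsilon\ln(1/\epsilon)\le\frac12\ln2$ and \eqref{floor} follows. Otherwise \eqref{floor} is trivial. \hfill$\square$

\section{Regularization and proof of the error law\label{s:reg}}

We now measure time in units of $\tau$. The window becomes $[-1,1]$ and all energies are multiplied by $\tau$. We write $z=t+iy$ and $y_-=\max(-y,0)$. For a scalar or vector-valued function $G$, not necessarily normalized, we set
\begin{equation}
\<\hat\Omega\>_G=\int d\omega\,\omega\|\tilde G(\omega)\|^2=\int dt\,\mathrm{Im}\<G|G'\>,\qquad
\mathrm{tail}(G)=\int_{|t|>1}dt\,\|G\|^2,
\end{equation}
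where $\tilde G$ is the unitary Fourier transform.

\subsection{Reduction to a single wave packet}

Consider any model with error $\epsilon$. By Naimark's theorem, $M$ is the compression of the spectral measure of a self-adjoint operator $X$ through an isometry $\mathcal V$. Regularize the state \eqref{solu} with the envelope $\chi$, apply $\mathcal V$, and then apply the unitary $e^{i\hat\Omega\otimes X}$. This unitary commutes with $\hat\Omega$ and shifts the clock by the outcome $x$. The result is a normalized vector-valued function $G$ with
\begin{equation}
\text{band }[0,\tau W+1],\qquad 0\le\<\hat\Omega\>_G-\tau E_C\le1,\qquad
\mathrm{tail}(G)=\int dt\,|\chi(t)|^2p_t(\mathcal A_t)\le\epsilon .\label{red}
\end{equation}
The reflection $G(t)\mapsto e^{i\nu t}G(-t)$ preserves the tail and the band $[0,\nu]$, and sends $\<\hat\Omega\>_G$ to $\nu-\<\hat\Omega\>_G$. We may therefore assume $\<\hat\Omega\>_G\le\tau E+1$.

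Conversely, let $G$ be a normalized scalar function with band $[0,\nu]$. Take as the system the functions with this band, with Hamiltonian $-i\partial_x$, state $G$, and the position measurement. The evolved state is $G(x-t)$, so $\epsilon=\mathrm{tail}(G)$. The mean energies are $\<\hat\Omega\>_G$ and $\nu-\<\hat\Omega\>_G$, and the reflection interchanges them. This is a version of the usual reduction to covariant measurements \cite{holevo}.

The case $E_C=E_S$ now follows from a known result \cite{sp,fuchs}. The least tail of a normalized scalar function with band $[0,2c]$ is asymptotic to $4\sqrt{\pi c}\,e^{-2c}$, and the minimizer has a spectrum symmetric about $c$. The lower bound extends to vector-valued functions component by component. From now on $E<W/2$, and ``$W=\infty$'' denotes the case $E_S=\infty$.

\subsection{The optimal envelope}

For a parameter $A\in(0,W/2)$ put $a=1-2A/W$, and define
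\begin{equation}
\theta(z)=\frac W2\int_0^zds\,[1-r(s)],\qquad r(z)=\sqrt{\frac{a^2-z^2}{1-z^2}},\qquad\mathrm{Re}\,r>0 .
\end{equation}
For $W=\infty$ we take the limit, namely $a=1$ and $\theta'=A/(1-z^2)$. In both cases $\theta$ is analytic in the upper half plane and in the disc $|z|<a$, and
\begin{equation}
\theta'(z)=A+Bz^2+O(z^4),\qquad B=A\,\frac{1+a}{2a}.\label{taylor}
\end{equation}

In the upper half plane, $U=-\mathrm{Im}\,\theta$ is bounded and harmonic. Call its boundary values $-\lambda(t)$. The function $\lambda$ is even, vanishes on $[-a,a]$, and equals a constant $\Lambda$ for $|t|>1$. For $W=\infty$ we have $\Lambda=\pi A/2$. For finite $W$,
\begin{equation}
\lambda(t)=\frac W2\int_a^{|t|}ds\,\sqrt{\frac{s^2-a^2}{1-s^2}}\quad(a\le|t|\le1),\qquad
2\Lambda=W(\mathsf E-a^2\mathsf K),\qquad\frac{d\Lambda}{dA}=a\mathsf K .\label{Lambda}
\end{equation}
Here the modulus is $\sqrt{1-a^2}$, and the last two identities follow from the substitution $s^2=1-(1-a^2)\sin^2\alpha$. Integrals of this type also govern the higher prolate eigenvalues \cite{slepian}.

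Differentiating the Poisson representation of $U$ in $y$ gives $\theta'(t)=\pi^{-1}\int ds\,\lambda(s)/(s-t)^2$ for $|t|<a$. Hence
\begin{equation}
A=\frac1\pi\int ds\,\frac{\lambda(s)}{s^2},\qquad B=\frac3\pi\int ds\,\frac{\lambda(s)}{s^4}.\label{moments}
\end{equation}

For finite $W$, extend $U$ to the whole plane by requiring $V=U+Wy/2$ to be even in $y$. Then
\begin{equation}
-\Lambda\le U-Wy_-\le0,\qquad|U(z)-U(z')|\le C|z-z'|^{1/2}\quad\text{for }|z-z'|\le1 .\label{Ubounds}
\end{equation}
For $y>0$ we have $\partial_yV=(W/2)\,\mathrm{Re}\,r$. The Laplacian of $U$ is thus the measure $W\,\mathrm{Re}\,r(t+i0)\,dt$ on the real axis, which is nonnegative and vanishes for $a<|t|<1$. So $U$ is subharmonic everywhere, and harmonic in
\[
\mathcal D=\mathbb C\setminus\{t\in\mathbb R:|t|\le a\text{ or }|t|\ge1\}.
\]

We also need the Airy inequality used by Brunetti and Fredenhagen \cite{bf}. If $g$ has band $[0,\infty)$ and $\kappa>0$, then
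\begin{equation}
\<\hat\Omega\>_g+\kappa\|tg\|_2^2\ge\zeta\kappa^{1/3}\|g\|_2^2 ,\label{airy}
\end{equation}
with equality for $\tilde g(\omega)=\mathrm{Ai}(\kappa^{-1/3}\omega-\zeta)$, $\omega\ge0$. Indeed, the left side is the quadratic form of $-\kappa\partial_\omega^2+\omega$ on the half line with a Dirichlet condition.

Set $\kappa=\tau B$ and
\begin{equation}
\Gamma(A)=\tau A+\zeta\kappa^{1/3}.
\end{equation}
We prove the following two statements for large $\tau$.
\begin{enumerate}
\item[(L)] If $G$ is normalized, has band $[0,\tau W]$, and $\mathrm{tail}(G)\le e^{-2\tau\Lambda}$, then $\<\hat\Omega\>_G\ge\Gamma(A)-C\ln\tau$.
\item[(U)] There is a normalized scalar $G$ with band $[0,\tau W+6]$, $\mathrm{tail}(G)\le e^{-2\tau\Lambda}$, and $|\<\hat\Omega\>_G-\Gamma(A)|\le C\ln\tau$.
\end{enumerate}
For $W=\infty$, the band in (L) is any bounded interval $[0,\nu]$, and in (U) it is some such interval. All constants are independent of $\tau$ and $G$, and locally uniform in $A$ and in finite $W$.

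\subsection{Proof of (L)}

We may assume $\<\hat\Omega\>_G\le\Gamma(A)=O(\tau)$.

\emph{Smoothing.} Let $\delta=\tau^{-2}$. Let $\eta$ be a fixed smooth even probability density, rescaled to have support in $[-\delta,\delta]$. Define $F(t)$ by normalizing $(\eta*G)((1+\delta)t)$. The convolution multiplies $\tilde G(\omega)$ by a factor of modulus between $1-\delta\omega$ and $1$. It therefore lowers the squared norm by at most $2\delta\<\hat\Omega\>_G=O(1/\tau)$, and
\begin{equation}
\<\hat\Omega\>_F\le\<\hat\Omega\>_G+O(1).\label{smooth}
\end{equation}
Let $Y$ stand for $F$ or $F'$. The $L^1$ and $L^2$ norms of $\eta$ and $\eta'$ are $O(\tau^3)$. Hence $\|Y(t)\|\le C\tau^3$ for all real $t$. On $|t|\ge1$, both the supremum and the $L^2$ norm of $Y$ are at most $C\tau^3e^{-\tau\Lambda}$.

\emph{Propagation into the window.} Let $W$ be finite. Since $Y$ has band $[0,(1+\delta)\tau W]$, the function $\ln\|Y(z)\|-(1+\delta)\tau U(z)$ is bounded above, by \eqref{Ubounds}. It is subharmonic in $\mathcal D$ and at most $\ln(C\tau^3)$ on the boundary of $\mathcal D$. The Phragm\'en-Lindel\"of maximum principle gives
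\begin{equation}
\|Y(t)\|\le C\tau^3e^{-\tau\lambda(t)}\qquad(t\in\mathbb R).\label{envelope}
\end{equation}
For $W=\infty$ this bound was already obtained in the smoothing step.

\emph{Removing the envelope.} Let $\mu$ be the convolution of $\eta$ with $[\tau\lambda(|t|-\delta)-10\ln\tau]_+$. It is smooth, even, nondecreasing in $|t|$, and constant for $|t|\ge2$. It vanishes exactly on an interval $[-b,b]$ with $a\le b\le2$, and
\begin{equation}
\tau\lambda(|t|-2\delta)-10\ln\tau\le\mu(t)\le[\tau\lambda(t)-10\ln\tau]_+ .\label{mu}
\end{equation}
Let $m$ be the bounded analytic function in the upper half plane for which $\ln|m|$ is the Poisson integral of $\mu$. On the real axis write $m=e^{\mu-i\vartheta}$. Up to a sign, $\vartheta'$ is the Hilbert transform of $\mu'$, so
\[
|m'/m|\le C(\|\mu'\|_2+\|\mu''\|_2)\le C\tau^5 .
\]
For $|t|<b$,
\begin{equation}
\vartheta'(t)=\frac1\pi\int ds\,\frac{\mu(s)}{(s-t)^2}
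\ge\frac1\pi\int ds\,\mu(s)\Big(\frac1{s^2}+\frac{3t^2}{s^4}\Big)
\ge\tau A+\kappa t^2-C\ln\tau .\label{phase}
\end{equation}
The first inequality holds because $\mu$ is even, so the expansion in $t$ contains only even powers, with positive coefficients. The second follows from \eqref{moments} and from \eqref{mu} on $|s|\ge a$; the shift by $2\delta$ costs only $O(\tau\delta)$.

The function $g=mF$ has band $[0,\infty)$, because $m$ is bounded and analytic. On $|t|>b$ we have $1\le|m|\le\tau^{-10}e^{\tau\lambda}$. By \eqref{envelope} and the $L^2$ bounds on $|t|\ge1$, the functions $F,F',g,g'$ all have $L^2$ norm $O(\tau^{-2})$ on that set. On $|t|<b$ we have $F=e^{i\vartheta}g$, so $\mathrm{Im}\<F|F'\>=\mathrm{Im}\<g|g'\>+\vartheta'\|g\|^2$. Integrating and using \eqref{phase},
\begin{equation}
\<\hat\Omega\>_F\ge\tau A+Z-C\ln\tau,\qquad
Z=\<\hat\Omega\>_g+\kappa\sigma,\qquad\sigma=\int_{-b}^bdt\,t^2\|g\|^2 .\label{Z}
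\end{equation}

\emph{The Airy term.} Put $g_1=g/(1-it)$. Its Fourier transform is the convolution of $\tilde g$ with the probability density $e^{-\omega}$ on $\omega>0$. So $g_1$ has band $[0,\infty)$, and Jensen's inequality gives $\<\hat\Omega\>_{g_1}\le\<\hat\Omega\>_g+\|g\|_2^2$. Also,
\[
\|tg_1\|_2^2\le\sigma+O(\tau^{-4}),\qquad\|g_1\|_2^2\ge1-\sigma-O(\tau^{-4}).
\]
Applying \eqref{airy} to $g_1$ gives $Z\ge\zeta\kappa^{1/3}(1-\sigma)-O(1)$. Since $\sigma\le Z/\kappa$, it follows that $Z\ge\zeta\kappa^{1/3}-O(1)$. With \eqref{smooth} and \eqref{Z}, this proves (L). \hfill$\square$

\subsection{Proof of (U)}

\emph{The Airy packet.} Let $\beta$ be a smooth cutoff, equal to $1$ on $[0,\frac12]$ and to $0$ beyond $1$. Let $u$ be the normalized function with $\tilde u(\omega)\propto\mathrm{Ai}(\kappa^{-1/3}\omega-\zeta)\,\beta(\omega/\sqrt\tau)$ for $\omega\ge0$, and $\tilde u=0$ otherwise. The cutoff acts where the argument of Ai is at least of order $\tau^{1/6}$, so its effect is smaller than any power of $1/\tau$. We have
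\begin{equation}
\<\hat\Omega\>_u+\kappa\|tu\|_2^2=\zeta\kappa^{1/3}+O(1),\quad
|u(t)|\le\frac C{\sqrt\tau\,t^2},\quad\|tu'\|_2\le C,\quad
|u(z)|\le\tau^{1/4}e^{\sqrt\tau\,y_-}.\label{u}
\end{equation}
The second relation follows from two integrations by parts, using $\tilde u(0)=0$ and $|\tilde u'(0^+)|+\int_0^\infty|\tilde u''|=O(\kappa^{-1/2})$. The third follows from scaling, and the fourth from the Cauchy-Schwarz inequality. The first also gives $\|tu\|_2=O(\tau^{-1/3})$.

\emph{An energy estimate.} Let $N=176\,a^{-2}\ln\tau$. The trial functions below have the form $F_0=R\,e^{i\tau\mathrm{Re}\,\theta+i\gamma}u$ on the real axis, with $R$ and $\gamma$ real and
\begin{equation}
0\le1-R^2\le CNt^2,\qquad|\gamma'|\le CN,\qquad
R^2|\mathrm{Re}\,\theta'-A-Bt^2|\le\frac{Ct^4}{1+t^2}.\label{R}
\end{equation}
For such a function,
\[
\<\hat\Omega\>_{F_0}-\tau A\|F_0\|_2^2=\int dt\,R^2\big[(\tau\,\mathrm{Re}\,\theta'-\tau A+\gamma')|u|^2+\mathrm{Im}(\bar uu')\big].
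\]
By \eqref{u} and \eqref{R}, this differs from $\<\hat\Omega\>_u+\kappa\|tu\|_2^2$ by at most the sum of
\begin{align*}
&C\tau\int dt\,\frac{t^4|u|^2}{1+t^2}=O(1),&&\kappa\int dt\,(1-R^2)t^2|u|^2\le C\int dt\,\min(N,t^{-2})=O(\sqrt N),\\
&\int dt\,|\gamma'||u|^2=O(N),&&\int dt\,(1-R^2)|uu'|\le CN\|tu\|_2\|tu'\|_2=o(1).
\end{align*}
Since $\|F_0\|_2^2=1-O(N\tau^{-2/3})$, we conclude that
\begin{equation}
\<\hat\Omega\>_{F_0}/\|F_0\|_2^2=\Gamma(A)+O(\ln\tau).\label{trial}
\end{equation}

\emph{The case $W=\infty$.} Take
\begin{equation}
F_0(z)=\Big(\frac{1+z}{1-z}\Big)^{i\tau A/2}\frac{1-z^2}{(1-iz)^2}\,u(z).\label{explicit}
\end{equation}
The first factor is $e^{i\tau\theta}$. The first two factors are bounded and analytic in the upper half plane, so $F_0$ has band $[0,\infty)$. The zeros at $\pm1$ make $F_0$ absolutely continuous, with $F_0'\in L^2$. Conditions \eqref{R} hold with $R=e^{-\tau\lambda}(1-t^2)/(1+t^2)$ and $\gamma=2\arctan t$. By \eqref{u}, $\mathrm{tail}(F_0)\le C\tau^{-1}e^{-2\tau\Lambda}$. Truncating at a sufficiently high frequency and normalizing proves (U).

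\emph{Finite $W$.} Now the upper edge of the band must also be respected. We build the packet near $z=0$ and correct it to an entire function. Let $\xi(z)\in[0,1]$ be a smooth cutoff, equal to $1$ for $|z|\le a/4$ and to $0$ for $|z|\ge a/2$. Put
\[
G_0(z)=\xi(z)\,e^{i\tau\theta(z)}\,e^{N(iz-z^2)}\,u(z).
\]
We claim that, for large $\tau$,
\begin{equation}
|e^{i\tau\theta}e^{N(iz-z^2)}u|\le\tau^{1/4}e^{\tau U-N|z|^2}\qquad(|z|\le a/2).\label{local}
\end{equation}
Note that $\mathrm{Re}(iz-z^2)=-|z|^2-y+2y^2\le-|z|^2+2y_-$ in this disc. For $y\ge0$ we have $|e^{i\tau\theta}|=e^{\tau U}$, and \eqref{local} follows from \eqref{u}. For $y<0$, Schwarz reflection gives $|e^{i\tau\theta}|=e^{\tau U-2\tau V}$. Moreover $V\ge c|y|$ with $c>0$, because $V=0$ on $[-a,a]$ and $\mathrm{Re}\,r$ has a positive minimum on the disc. The factor $e^{-2\tau V}$ thus absorbs $e^{(\sqrt\tau+2N)|y|}$, which proves the claim.

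The derivative $\bar\partial G_0$ is supported in $a/4\le|z|\le a/2$, where $e^{-N|z|^2}\le\tau^{-11}$. Hence $|\bar\partial G_0|\le\tau^{-10}e^{\tau U}$.

We use H\"ormander's theorem (\cite{hormander}, Theorem 4.4.2). It states that if $\varphi$ is subharmonic on $\mathbb C$ and $\int|h|^2e^{-\varphi}<\infty$, then $\bar\partial w=h$ has a solution with
\[
\int d^2z\,\frac{|w|^2e^{-\varphi}}{(1+|z|^2)^2}\le\int d^2z\,|h|^2e^{-\varphi}.
\]
Take $\varphi=2\tau U$ and $h=\bar\partial G_0$. Then $G_0-w$ is entire, and the right side is $O(\tau^{-20})$. On the disc $\Delta$ of radius $\delta=\tau^{-2}$ around any point $z$, the function $\tau U$ varies by $O(1)$, by \eqref{Ubounds}. The Cauchy-Pompeiu formula therefore gives
\begin{equation}
|w(z)|\le C\big(\delta^{-1}\|w\|_{L^2(\Delta)}+\delta\sup_\Delta|h|\big)\le C\tau^{-8}(1+|z|^2)\,e^{\tau U(z)}.\label{w}
\end{equation}

Finally set $G=q\,(G_0-w)$, with $q(z)=(e^{iz}\sin z/z)^3$. By \eqref{Ubounds} and \eqref{w}, this entire function is bounded by a multiple of $(1+|z|)^{-1}e^{(\tau W+6)y_-}$. By the Paley-Wiener theorem it has band $[0,\tau W+6]$. Since $G_0$ vanishes for $|t|\ge1$, we have $\mathrm{tail}(G)\le C\tau^{-16}e^{-2\tau\Lambda}$.

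The function $F_0=qG_0$ satisfies \eqref{R} with $R=\xi e^{-Nt^2}(\sin t/t)^3$ and $\gamma=(N+3)t$. Also $\|G-F_0\|_2=O(\tau^{-8})$, while $\|F_0'\|_2=O(\tau)$, and $\|G'\|_2=O(\tau)$ because of the band of $G$. So $\<\hat\Omega\>_G=\<\hat\Omega\>_{F_0}+O(\tau^{-7})$. Normalizing $G$ and using \eqref{trial} proves (U). \hfill$\square$

\subsection{Proof of Theorem 2}

Let $C$ be a constant valid in both (L) and (U). Apply (L) with total energy $W+1/\tau$, choosing $A$ so that $\Gamma(A)=\tau E+1+2C\ln\tau$. A model with $\epsilon\le e^{-2\tau\Lambda}$ would contradict \eqref{red}. Hence $\epsilon_*\ge e^{-2\tau\Lambda}$ for this choice.

Next apply (U) with total energy $W-(6+2C\ln\tau)/\tau$, choosing $\Gamma(A)=\tau E-C\ln\tau$. The packet has band $[0,\tau W-2C\ln\tau]$ and mean frequency between $\tau E-2C\ln\tau$ and $\tau E$. The corresponding model respects both energy bounds. Hence $\epsilon_*\le e^{-2\tau\Lambda}$ for this second choice.

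The quantities $B$ and $\Lambda$ are smooth functions of $(A,W)$. Both choices therefore give
\[
\tau A=\tau E-\zeta\,[\tau B(E)]^{1/3}+O(\ln\tau),\qquad
2\tau\Lambda=2\tau\Lambda(E)-2\zeta\Lambda'(E)\,[\tau B(E)]^{1/3}+O(\ln\tau),
\]
with the right sides evaluated at the original $W$. At $A=E$ we have $a=k'$ and $B=Wk^2/(4k')$, so \eqref{Lambda} yields \eqref{main}. For $W=\infty$ we have $B=A$ and $2\Lambda=\pi A$, which yields \eqref{maininf}. \hfill$\square$

\section{How much energy does a clock need?\label{s:cloc}}

In \cite{lm} the quality of the ideal-clock approximation is gauged by the energy spread. The spread alone cannot detect the effect found here. If negative energies are allowed, the packet $\cos(\pi x/2\tau)$, restricted to $|x|\le\tau$, has finite spread $\pi/2\tau$ and error exactly zero. With a ground state, the relevant resource is the mean energy above it. Inverting \eqref{maininf} and restoring $\hbar$, the clock energy that is necessary and sufficient for a small error $\epsilon$ is
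\begin{equation}
E_C=\frac\hbar\tau\big[L+\zeta L^{1/3}+O(\ln L)\big],\qquad L=\frac1\pi\ln\frac1\epsilon .
\end{equation}
Sharp agreement thus costs only logarithmically much energy in $1/\epsilon$, which supports the idealization made in \cite{lm}.

We can also compare \eqref{main} with what bandwidth arguments give. Write $\Phi=(\mathsf E-k'^2\mathsf K)W$ for the exponential rate. The prolate results \cite{ih,fuchs} imply only $2E\le\Phi\le W$. The lower value comes from a symmetric packet in the band $[0,2E]$, and the upper one from the full band $[0,W]$. By \eqref{Lambda}, at fixed $W$,
\[
\frac{d\Phi}{dE}=2\int_0^{\pi/2}\frac{k'\,d\alpha}{\sqrt{\cos^2\alpha+k'^2\sin^2\alpha}},
\]
which decreases strictly from $\pi$ to $0$ as $E$ goes from $0$ to $W/2$. So $\Phi$ is increasing and strictly concave, with $\Phi=0$ at $E=0$ and $\Phi=W$ at $E=W/2$. Both bandwidth bounds are therefore strict whenever $E_C\ne E_S$, and $\Phi/E$ rises from $2$ to $\pi$ as the energies become more unequal. For the same small error, the packet \eqref{explicit} needs asymptotically a fraction $2/\pi$ of the clock energy required by the prolate packet.

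Theorem 1 also bounds the sharpness of a single event, the issue raised in \cite{uw,halvorson}. Suppose a yes-no measurement answers ``yes'' with probability at most $\epsilon<1/2$ for $t\le-\tau$, and at least $1-\epsilon$ for $t\ge\tau$. Choose $t_0$ where the probability is $1/2$. Then $D(p_{t_0}\|p_t)\ge-\frac12\ln[4\epsilon(1-\epsilon)]$ for $|t|\ge\tau$, and this region has weight at least $2/\tau$ in \eqref{kl}. Hence
\begin{equation}
4\epsilon(1-\epsilon)\ge e^{-2\pi E\tau}.
\end{equation}
We do not claim that the exponent in this last bound is attained.

\section{Conclusions\label{s:concl}}

The PWAK answer to Pauli does not need a clock without a ground state. When both energies are bounded below, the time operator and the Schr\"odinger equation remain exact, and the objection survives as a minimum probability of disagreement between clock and system. We have bounded this probability for all parameters and determined its asymptotics up to a power of $\tau$. We have not determined that power, nor treated constraints that contain an interaction between clock and system.

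\end{document}
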